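\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\vphi}{\varphi}
\newcommand{\chit}{{\tilde\chi}}
\newcommand{\qt}{{\tilde q}}
\newcommand{\mut}{{\tilde\mu}}
\newcommand{\St}{{\widetilde S}}
\newcommand{\Dt}{{\widetilde\Delta}}

\numberwithin{equation}{section}

\title[The bias in the first moment of primes in progressions]
{The first moment of primes in arithmetic progressions: A short proof of the bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

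\begin{document}

\begin{abstract}
Drappeau and Fiorilli proved that the first moment
$$ \ssum{q\leq x/N \\ (q,a)=1}\Big(\psi(x;q,a)-\frac x{\vphi(q)}\Big) $$
has a negative bias for $a=1$, uniformly for $N\leq\e^{\delta\sqrt{\log x}}$, and described it for every $a\neq0$ in terms of a possible Landau--Siegel zero. We give a short proof of both results. It starts from the same dispersion estimate as theirs and is otherwise elementary: the Bombieri--Vinogradov theorem, the contour integration and the subconvexity bound are no longer needed. The error term improves from $N^{-171/448+\eps}$ to $N^{-1/2+\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

Additive questions such as the Titchmarsh divisor problem lead one to count primes in a fixed residue class, on average over the modulus. With $\Lambda$ the von Mangoldt function, write
$$ \psi(x;q,a):=\ssum{1\leq n\leq x\\ n\equiv a\bmod q}\Lambda(n). $$
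Fiorilli~\cite{Fi} discovered that, for certain $a$, this count falls short of $x/\vphi(q)$ on average over $q\leq x/N$. His proof relies on work of Fouvry~\cite{Fo} and of Bombieri, Friedlander and Iwaniec~\cite{BFI}, and allows $N\leq(\log x)^{O(1)}$. Using Drappeau's refinement~\cite{Dr} of the dispersion method, Drappeau and Fiorilli~\cite{DF} reached $N\leq\e^{\delta\sqrt{\log x}}$. The purpose of this note is to simplify their proof. The main result is the following; it is \cite[Theorem~1.1]{DF}, with the exponent $\frac{171}{448}$ improved to $\frac12$.

\begin{theorem}\label{thm:one}
There is an absolute constant $\delta>0$ such that, for $\eps>0$, $x\geq1$ and $1\leq N\leq\e^{\delta\sqrt{\log x}}$,
\begin{equation}\label{eq:one}
\frac Nx\sum_{q\leq x/N}\Big(\psi(x;q,1)-\frac x{\vphi(q)}\Big)\leq-\frac{\log N}2-C_0+O_\eps\big(N^{-\frac12+\eps}\big).
\end{equation}
The implied constant is effective, and, with $\gamma$ denoting Euler's constant,
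$$ C_0:=\frac12\Big(\log2\pi+\gamma+\sum_p\frac{\log p}{p(p-1)}+1\Big). $$
\end{theorem}

In the range of~\cite{Fi}, the exponent $\frac12$ was obtained there under the Lindel\"of hypothesis.

The statement for a general integer $a\neq0$ requires more notation. Let $\psi^*(x;q,a)$ be the sum $\psi(x;q,a)$ with the term $n=a$ omitted, let $\rho_a:=\vphi(|a|)/|a|$, and put
$$ M_1(x,N;a):=\ssum{q\leq x/N\\(q,a)=1}\Big(\psi^*(x;q,a)-\frac x{\vphi(q)}\Big). $$
The bias is measured by
$$ \mu(a,N):=\begin{cases}-\frac12\log N-C_0&\text{if }a=\pm1,\\ -\frac12\log p&\text{if }a=\pm p^\nu\ (p\text{ prime},\ \nu\geq1),\\ 0&\text{otherwise.}\end{cases} $$
Exceptional characters are defined, as in~\cite{Dr,DF}, through Page's theorem.

\begin{theorem}[{\cite[Theorems~5.26 and~5.28]{IK}}]
For some absolute $b>0$ and all $Q,T\geq2$, the $L$-functions of the primitive characters of conductor at most $Q$ have between them at most one zero with $\operatorname{Re}s>1-b/\log(QT)$ and $|\operatorname{Im}s|\leq T$. Such a zero is real and belongs to a real character.
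\end{theorem}

Accordingly, a primitive real character $\chit\bmod\qt$ and a real zero $\beta$ of $L(s,\chit)$ are called \emph{$x$-exceptional} if
\begin{equation}\label{eq:exc}
\qt\leq\e^{\sqrt{\log x}}\qquad\text{and}\qquad\beta>1-\frac b{2\sqrt{\log x}}.
\end{equation}
If they exist we put $\eta_{x,a}:=\chit(a)x^{\beta-1}/\beta$, and otherwise $\eta_{x,a}:=0$. The first moment corrected for this zero is
$$ M_1^Z(x,N;a):=\ssum{q\leq x/N\\(q,a)=1}\Big(\psi^*(x;q,a)-(1-\eta_{x,a}\1_{\qt\mid q})\frac x{\vphi(q)}\Big). $$
Finally, for $k\geq1$ let
\begin{gather*}
C_{a,k}:=\frac{\rho_a}{\vphi(k)}\prod_{p\nmid ak}\Big(1+\frac1{p(p-1)}\Big),\qquad
D_{a,k}:=\gamma+\sum_{p\mid a}\frac{\log p}{p-1}-\sum_{p\nmid ak}\frac{\log p}{p^2-p+1},\\
\mut_k(a):=\frac12\,\1_{a=\pm1}\Big(\log k-\sum_{p\mid k}\frac{\log p}p\Big).
\end{gather*}

\begin{theorem}\label{thm:gen}
There is an absolute constant $\delta>0$ such that the following holds for each fixed $a\neq0$ and $\eps>0$, when $x\geq2$ and $2\leq N\leq\e^{\delta\sqrt{\log x}}$.
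\begin{enumerate}[(i)]
\item In the absence of an $x$-exceptional character,
$$ \frac{M_1(x,N;a)}{\rho_a x/N}=\mu(a,N)+O_{a,\eps}\big(N^{-\frac12+\eps}\big). $$
\item In its presence,
\begin{align*}
\frac{M_1^Z(x,N;a)}{\rho_a x/N}=\mu(a,N)&+\frac{N\eta_{x,a}}{\rho_a}\Big(\ssum{r\leq N,\ \qt\mid r\\(r,a)=1}\frac{1-(r/N)^\beta}{\vphi(r)}-C_{a,\qt}\Big\{\log\frac N\qt+D_{a,\qt}-\frac1\beta\Big\}\Big)\\
&+O_{a,\eps}\big(N^{-\frac12+\eps}\big).
\end{align*}
\item If moreover $N\geq\qt$, then
\begin{align*}
\frac{M_1^Z(x,N;a)}{\rho_a x/N}={}&(1-\eta_{x,a})\mu(a,N)-\eta_{x,a}\mut_\qt(a)\\
&+O_{a,\eps}\Big(N^\eps(N/\qt)^{-\frac12}+(\log N)^2\frac{1-\beta}{x^{(1-\beta)/2}}\Big).
\end{align*}
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.3]{DF}, again with the exponent $\frac12$, and with three misprints of the arXiv version corrected. There, the factor $1/\rho_a$ is missing from the right side of~(ii), the sum over $p\mid a$ in $D_{a,k}$ has denominator $p$, and $\mut_\qt(a)$ carries the opposite sign in~(iii). The first two are invisible when $a=\pm1$, and our sign is the one that \cite[Lemma~2.7]{DF} yields.

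Like the proof in~\cite{DF}, ours takes Drappeau's dispersion estimate (Theorem~\ref{thm:disp} below) as given. That estimate stops just beyond the modulus $\sqrt x$, well before the bias appears. For the larger moduli, \cite{DF} uses a Bombieri--Vinogradov theorem with an exceptional term, a Mellin integral depending on $\beta$, Bourgain's subconvexity bound~\cite{Bo}, and estimates for the derivatives of an Euler product. Theorem~\ref{thm:one} is then deduced from Theorem~\ref{thm:gen}. We replace all of this by three observations.

First, since $\psi(y;q,a)$ is monotone in $y$, the dispersion estimate remains true when $y$ increases with $q$. We can therefore cut the moduli at $\sqrt x$ and use this one estimate on both sides of the cut.

Second, we switch divisors only in the range $\sqrt x<q\leq x/N$, and leave the outcome as an integral. For $a=1$ the exceptional zero then merely subtracts positive terms, which we drop without evaluating them. What remains is
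$$ \frac Nx M_1(x,N;1)\leq-N\int_N^\infty\sum_{d\text{ squarefree}}\frac{\{t/d\}}{\vphi(d)}\frac{\dd t}{t^2}+O\big(N\e^{-c\sqrt{\log x}}\big), $$
where $\{\cdot\}$ is the fractional part. The sign of the bias is already visible here.

Third, if the weight in this sum is replaced by $1/d$, for all $d\geq1$, then Stirling's formula evaluates the integral. A single convolution gives every case that we need.

The tools are classical. Divisor switching goes back to Dirichlet and Hooley~\cite{Ho}, and was applied to this problem in~\cite{Fi,DF}. The first observation is the usual approximation of a monotone function by step functions. That the exceptional zero has a favourable sign for $a=1$ was noticed in \cite[Corollary~1.4]{Dr} and used in~\cite{DF}. A close relative of the integral above, the first Riesz mean of $n/\vphi(n)$, was evaluated by Sitaramachandrarao~\cite{Si}. For that mean, Sankaranarayanan and Singh~\cite{SS} obtained the exponent $\frac12$ by means of mean values of $\zeta(s)$.

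\begin{remark}
Recent preprints~\cite{OAI,Gu} rule out Landau--Siegel zeros. Granting them, only case~(i) of Theorem~\ref{thm:gen} occurs (for $b$ small and $x$ large), and \eqref{eq:one} is an equality. We do not use these results. They would shorten our proof of Theorem~\ref{thm:one} by only a few lines.
\end{remark}

\section{Proof of Theorems~\ref{thm:one} and~\ref{thm:gen}}

Throughout this section $a\neq0$ is fixed, and \emph{all sums over $q$ or $r$ are restricted to integers coprime to $a$}. Implied constants are effective and depend at most on $a$ and $\eps$, where $0<\eps<\frac12$. We write
$$ \cL:=\sqrt{\log x},\qquad R:=\sqrt x,\qquad\eta:=\eta_{x,a}. $$
Both theorems are trivial for bounded $x$, so we take $x$ large; in particular $\frac34\leq\beta<1$ and $\eta\ll x^{\beta-1}\leq 1$. If there is no $x$-exceptional character, or if $(\qt,a)>1$, then $\eta=0$ and all terms involving $\chit$ or $\qt$ are to be deleted. We freely use the elementary bound $\sum_{n\leq y}n/\vphi(n)\ll y$ and its consequences by partial summation.

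\subsection{The dispersion range}

Our information on primes comes from the following result.

\begin{theorem}[{\cite[Theorem~6.2]{Dr}}]\label{thm:disp}
There are absolute constants $\kappa,c_0>0$ such that, for $y\geq2$ and $Q\leq y^{1/2+\kappa}$,
$$ \sum_{q\leq Q}\Big(\psi(y;q,a)-(1-\eta_{y,a}\1_{\qt\mid q})\frac y{\vphi(q)}\Big)\ll y\e^{-c_0\sqrt{\log y}}, $$
where $\qt$ is here the conductor of the $y$-exceptional character, if there is one.
\end{theorem}

We have written the main term as in \cite[Section~2.2]{DF}, with the sums over primes attached to the principal and exceptional characters evaluated by the prime number theorem \cite[Theorem~5.27]{IK}. Siegel's theorem is not involved, and the constants are effective.

From now on $\chit$, $\qt$ and $\beta$ refer to $x$. For $0\leq y\leq x$, put
$$ E(y;q):=\psi(y;q,a)-\frac1{\vphi(q)}\int_0^y\big(1-\1_{\qt\mid q}\,\chit(a)u^{\beta-1}\big)\dd u. $$

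\begin{lemma}\label{lem:mono}
There is an absolute constant $c\in(0,\frac13]$ such that, for every non-decreasing sequence $(y_q)$ in $[0,x]$,
$$ \sum_{q\leq R}E(y_q;q)\ll x\e^{-c\cL}. $$
\end{lemma}

\begin{proof}
We first show that, if $c$ is small enough, then
\begin{equation}\label{eq:fixed}
\sum_{q\leq Q}E(y;q)\ll x\e^{-3c\cL}\qquad(Q\leq R,\ x\e^{-\cL}\leq y\leq x).
\end{equation}
Here $R\leq y^{1/2+\kappa}$ and $\sqrt{\log y}\geq\cL/2$, so this is Theorem~\ref{thm:disp}, unless some zero $\beta'$, of conductor $k$ say, is exceptional for just one of $x$ and $y$. By \eqref{eq:exc}, such a zero has $k>\e^{\cL/2}$ or $\beta'\leq1-b/(2\cL)$. Its terms total $O(x^{\beta'}(\log x)/\vphi(k))$, which is admissible in either case.

Now let $K:=\lceil\e^{2c\cL}\rceil$ and $z_j:=jx/K$. Since $(y_q)$ is monotone, we can split $[1,R]$ into $K$ intervals, possibly empty, such that $z_{j-1}\leq y_q\leq z_j$ on the $j$-th one. On $[z_{j-1},z_j]$ the function $\psi(\cdot\,;q,a)$ is non-decreasing, and the integral in $E(\cdot\,;q)$ varies by $O(x/K)$. Hence
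$$ E(z_{j-1};q)-O\Big(\frac x{K\vphi(q)}\Big)\leq E(y_q;q)\leq E(z_j;q)+O\Big(\frac x{K\vphi(q)}\Big). $$
Sum over each interval, using \eqref{eq:fixed} at its two ends and $E(0;q)=0$. The total is $O(Kx\e^{-3c\cL}+x(\log x)/K)=O(x\e^{-c\cL})$.
\end{proof}

We take $\delta:=c/2$ and assume henceforth that $1\leq N\leq\e^{\delta\cL}$. Thus $N\leq R$ and $N\e^{-c\cL}\leq1/N$.

\subsection{Divisor switching}

For $k$ coprime to $a$ and $t>0$, define
$$ S_k(t):=\ssum{r\leq t\\k\mid r}\frac r{\vphi(r)},\qquad\St(t):=\beta\ssum{r\leq t\\\qt\mid r}\frac r{\vphi(r)}\Big(\frac tr\Big)^{1-\beta}. $$

\begin{lemma}\label{lem:switch}
We have
$$ \sum_{q\leq x/N}\psi^*(x;q,a)=x\sum_{q\leq R}\frac1{\vphi(q)}+x\int_N^RS_1(t)\frac{\dd t}{t^2}-\eta xP+O\big(x\e^{-c\cL}\big), $$
where
\begin{equation}\label{eq:P}
P:=\ssum{q\leq R\\\qt\mid q}\frac1{\vphi(q)}+\int_N^R\St(t)\frac{\dd t}{t^2}\geq0.
\end{equation}
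\end{lemma}

\begin{proof}
Since $\psi-\psi^*\ll1$, Lemma~\ref{lem:mono} with $y_q=x$ shows that the moduli $q\leq R$ contribute
$$ x\sum_{q\leq R}\frac{1-\eta\1_{\qt\mid q}}{\vphi(q)}+O\big(x\e^{-c\cL}\big). $$

For $R<q\leq x/N$, the integers counted by $\psi^*(x;q,a)$ are of the form $n=a+qr$ with $1\leq r\leq R+1$. For a given $r$, they are the $n\equiv a\bmod r$ with $a+rR<n\leq\min(x,a+rx/N)$. The conditions $(q,a)=1$ and $(r,a)=1$ both hold when $(n,a)=1$, and the other $n\leq x$ have total weight $\sum\Lambda(n)\ll\log x$. Removing the shift by $a$ from the endpoints also costs $O(\log x)$ for each $r$, as does discarding a possible $r>R$. So these moduli contribute
$$ \sum_{r\leq R}\big(\psi(v_r;r,a)-\psi(u_r;r,a)\big)+O(R\log x),\qquad u_r:=rR,\quad v_r:=\min(x,rx/N). $$
Both $(u_r)$ and $(v_r)$ are non-decreasing, and $u_r\leq v_r\leq x$. By Lemma~\ref{lem:mono}, at a total cost of $O(x\e^{-c\cL})$ we may replace the $r$-th term by
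$$ \frac1{\vphi(r)}\int_{u_r}^{v_r}\big(1-\1_{\qt\mid r}\,\chit(a)u^{\beta-1}\big)\dd u=\frac{xr}{\vphi(r)}\int_{\max(r,N)}^R\Big(1-\1_{\qt\mid r}\,\eta\beta\Big(\frac tr\Big)^{1-\beta}\Big)\frac{\dd t}{t^2}, $$
where we substituted $u=rx/t$. The sum of these over $r\leq R$ is $x\int_N^R(S_1(t)-\eta\St(t))t^{-2}\dd t$.
\end{proof}

\subsection{Sums of fractional parts}

For $k$ coprime to $a$, define $\lambda_k$ and $\Delta_k$ by
$$ F_k(s)=\sum_{n\geq1}\frac{\lambda_k(n)}{n^s}:=\frac{k^{1-s}}{\vphi(k)}\prod_{p\mid a}(1-p^{-s})\prod_{p\nmid ak}\Big(1+\frac{p^{-s}}{p-1}\Big),\qquad\Delta_k(t):=\sum_{n\geq1}\lambda_k(n)\Big\{\frac tn\Big\}. $$
The first series converges absolutely for $\operatorname{Re}s>0$, and $F_k(1)=C_{a,k}$.

\begin{lemma}\label{lem:frac}
Uniformly in $k$ and $t>0$,
$$ S_k(t)=C_{a,k}\,t-\Delta_k(t),\qquad\Delta_k(t)\ll\log(1+t). $$
\end{lemma}

\begin{proof}
Comparing Euler factors gives
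\begin{equation}\label{eq:conv}
\sum_{r\geq1,\ k\mid r}\frac r{\vphi(r)}\,r^{-s}=\zeta(s)F_k(s).
\end{equation}
Hence $S_k(t)=\sum_n\lambda_k(n)\lfloor t/n\rfloor$, which is the first claim. Next, $\lambda_k$ is supported on the integers $kdm$ with $d,m$ squarefree, $(d,ak)=1$ and $m\mid a$. For these,
$$ |\lambda_k(kdm)|=\frac k{\vphi(k)\vphi(d)}=\ssum{j\mid k\\j\text{ squarefree}}\frac1{\vphi(jd)},\qquad\Big\{\frac t{kdm}\Big\}\leq\min\Big(1,\frac t{jd}\Big)\quad(j\mid k). $$
The products $jd$ are distinct and $m$ takes $O(1)$ values. Therefore
$$ \sum_n|\lambda_k(n)|\Big\{\frac tn\Big\}\ll\sum_n\frac{\min(1,t/n)}{\vphi(n)}\ll\log(1+t).\qedhere $$
\end{proof}

Since $(x/N)/R=R/N$, partial summation now gives
\begin{equation}\label{eq:large}
\ssum{R<q\leq x/N\\k\mid q}\frac1{\vphi(q)}=\int_R^{x/N}\frac{\dd S_k(u)}u=\int_N^RC_{a,k}\,t\,\frac{\dd t}{t^2}+O\Big(\frac{\log x}R\Big).
\end{equation}
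Subtract $x\sum_{q\leq x/N}1/\vphi(q)$ from the formula of Lemma~\ref{lem:switch}. The sums over $q\leq R$ cancel, and by \eqref{eq:large} the integrand $S_1$ becomes $-\Delta_1$. Extending the integral to infinity costs $O(R\log x)$, and we arrive at
\begin{equation}\label{eq:key}
\frac NxM_1(x,N;a)=-I_1(N)-\eta NP+O\Big(\frac1N\Big),\qquad I_k(N):=N\int_N^\infty\Delta_k(t)\frac{\dd t}{t^2}.
\end{equation}

\subsection{The main term}

Termwise integration shows that
\begin{equation}\label{eq:Iw}
I_k(N)=\sum_{n\geq1}\lambda_k(n)\,w\Big(\frac Nn\Big),\qquad w(y):=y\int_y^\infty\{t\}\frac{\dd t}{t^2}.
\end{equation}
We first evaluate this sum with $1/n$ in place of $\lambda_k(n)$.

\begin{lemma}\label{lem:model}
For all $Y>0$,
$$ W(Y):=\sum_{d\geq1}\frac1d\,w\Big(\frac Yd\Big)=\frac12\big(\log(2\pi Y)+\gamma+1\big)+O\big(Y^{-\frac12+\eps}\big). $$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:w}
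0\leq w(y)\leq\min(1,2\sqrt y),\qquad w(y)=\tfrac12+O(1/y),\qquad yw'(y)=w(y)-\{y\}.
\end{equation}
The first holds because $\{t\}\leq\min(1,\sqrt t)$, the second because $\{t\}-\frac12$ has a bounded primitive, and the third, at non-integral $y$, by differentiation. If $Y<1$ then $W(Y)\ll1$, and the error term absorbs everything.

Let $Y\geq1$, and put $n:=\lfloor\sqrt Y\rfloor$ and $U:=Y/n$. The terms $d\leq U$ give
$$ \sum_{d\leq U}\Big(\frac1{2d}+O\Big(\frac1Y\Big)\Big)=\frac12(\log U+\gamma)+O\big(Y^{-\frac12}\big). $$
By \eqref{eq:w}, the function $u\mapsto w(Y/u)/u$ is $O(1/u)$ and has derivative $O(1/u^2)$. So, up to $O(1/U)$, the terms $d>U$ give
$$ \int_U^\infty w\Big(\frac Yu\Big)\frac{\dd u}u=\int_0^n\frac{w(y)}y\dd y=w(n)+\int_0^n\frac{\{y\}}y\dd y=w(n)+\log\frac{n!\,\e^n}{n^n}. $$
By Stirling's formula this is $\frac12+\frac12\log(2\pi n)+O(1/n)$. It remains to add the two parts and use $Un=Y$.
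\end{proof}

\begin{lemma}\label{lem:main}
For $k$ coprime to $a$ and $N\geq1$,
$$ I_k(N)=-\rho_a\big(\mu(a,N)+\mut_k(a)\big)+O\big(k^{\frac12}N^{-\frac12+\eps}\big). $$
\end{lemma}

\begin{proof}
Write $F_k(s)=\zeta(s+1)H(s)$, so that
$$ H(s)=\sum_{m\geq1}\frac{h(m)}{m^s}=k^{-s}\prod_{p\mid k}\frac{1-p^{-1-s}}{1-p^{-1}}\prod_{p\mid a}(1-p^{-s})(1-p^{-1-s})\prod_{p\nmid ak}\Big(1+\frac{p^{-s}-p^{-2s}}{p(p-1)}\Big). $$
From this product, $\sum_m|h(m)|m^{1/2-\eps}\ll k^{1/2-\eps}\prod_{p\mid k}4\ll k^{1/2}$. By \eqref{eq:Iw} and Lemma~\ref{lem:model},
$$ I_k(N)=\sum_mh(m)W\Big(\frac Nm\Big)=\frac{H(0)}2\big(\log(2\pi N)+\gamma+1\big)+\frac{H'(0)}2+O\big(k^{\frac12}N^{-\frac12+\eps}\big). $$
At $s=0$, each factor of $H$ with $p\mid a$ vanishes and every other factor equals $1$. If $a$ has at least two distinct prime factors, then $H(0)=H'(0)=0$. If $a=\pm p^\nu$, then $H(0)=0$ and $H'(0)=\rho_a\log p$. If $a=\pm1$, then $H(0)=1$ and
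$$ H'(0)=-\log k+\sum_{p\mid k}\frac{\log p}{p-1}+\sum_{p\nmid k}\frac{\log p}{p(p-1)}=\sum_p\frac{\log p}{p(p-1)}-2\mut_k(a). $$
In each case we obtain the stated formula.
\end{proof}

\subsection{The exceptional term and proof of Theorem~\ref{thm:gen}}

This subsection is not needed for Theorem~\ref{thm:one}.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
If $\eta=0$, all the assertions follow from \eqref{eq:key} and Lemma~\ref{lem:main} with $k=1$. In particular (i) holds. Suppose then that $\eta\neq0$, so that $(\qt,a)=1$. Put $C:=C_{a,\qt}$ and $\Dt(t):=Ct-\St(t)$. By Lemma~\ref{lem:frac} and an integration by parts,
$$ \Dt(t)=\beta\int_0^t\Big(\frac tu\Big)^{1-\beta}\dd\Delta_\qt(u)=\beta\Delta_\qt(t)+\beta(1-\beta)\int_0^t\Big(\frac tu\Big)^{1-\beta}\Delta_\qt(u)\frac{\dd u}u. $$
Since $\Delta_\qt(u)\ll\log(1+u)$, it follows that
\begin{equation}\label{eq:compare}
\Dt(t)=\Delta_\qt(t)+O\big((1-\beta)t^{1-\beta}(\log2t)^2\big)\qquad(t\geq1).
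\end{equation}
Passing from $M_1$ to $M_1^Z$ adds $\eta x\sum_{q\leq x/N,\,\qt\mid q}1/\vphi(q)$. Hence \eqref{eq:key}, \eqref{eq:P} and \eqref{eq:large} give
\begin{equation}\label{eq:keyZ}
\frac NxM_1^Z(x,N;a)=-I_1(N)+\eta N\int_N^\infty\Dt(t)\frac{\dd t}{t^2}+O\Big(\frac1N\Big),
\end{equation}
the part of the integral beyond $R$ being $O(R^{-3/4}(\log x)^2)$ by \eqref{eq:compare}.

For (iii), insert \eqref{eq:compare} in \eqref{eq:keyZ}. The middle term becomes
$$ \eta I_\qt(N)+O\big(x^{\beta-1}(1-\beta)N^{1-\beta}(\log N)^2\big). $$
As $N\leq\sqrt x$, the result follows from Lemma~\ref{lem:main} with $k=1$ and $k=\qt$.

For (ii), we compute the integral in \eqref{eq:keyZ} exactly. The function
$$ J(t):=\ssum{r\leq t\\\qt\mid r}\frac{1-(r/t)^\beta}{\vphi(r)}=\ssum{r\leq t\\\qt\mid r}\frac1{\vphi(r)}-\frac{\St(t)}{\beta t} $$
is continuous, with derivative $\St(t)/t^2$ off the integers. Therefore
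$$ \int_N^T\Dt(t)\frac{\dd t}{t^2}=C\log\frac TN-J(T)+J(N). $$
Let $T\to\infty$ with $x$ fixed. Then $\St(T)/T\to C$ by \eqref{eq:compare}, while \eqref{eq:conv} gives
\begin{align*}
\ssum{r\leq T\\\qt\mid r}\frac1{\vphi(r)}&=\sum_{n\leq T}\frac{\lambda_\qt(n)}n\Big(\log\frac Tn+\gamma+O\Big(\frac nT\Big)\Big)\\
&=F_\qt(1)(\log T+\gamma)+F_\qt'(1)+o(1)=C\Big\{\log\frac T\qt+D_{a,\qt}\Big\}+o(1).
\end{align*}
Thus the integral in \eqref{eq:keyZ} equals $J(N)-C\{\log(N/\qt)+D_{a,\qt}-1/\beta\}$, and Lemma~\ref{lem:main} with $k=1$ completes the proof.
\end{proof}

\subsection{Unconditional bias}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $a=1$. Then $\psi^*=\psi$ and $\eta\geq0$, and $P\geq0$ by \eqref{eq:P}. So \eqref{eq:key} and Lemma~\ref{lem:main} with $k=1$ give
$$ \frac NxM_1(x,N;1)\leq-I_1(N)+O\Big(\frac1N\Big)=-\frac{\log N}2-C_0+O\big(N^{-\frac12+\eps}\big).\qedhere $$
\end{proof}

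\end{document}
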